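\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[The sharp mass threshold in dimension two]{The sharp mass threshold for normalized solutions to mass-mixed NLS equations in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
We study the positive solutions of $-\Delta u+\lambda u=f(u)$ in $\R^2$ with prescribed mass $\|u\|_2^2=c^2$, for a class of nonlinearities which are $L^2$-subcritical at zero and have critical exponential growth at infinity. We prove that there is a threshold $c_*$ with at least two solutions for $c<c_*$, exactly one for $c=c_*$, and none for $c>c_*$. For every $c<c_*$ the normalized ground state is unique, and it is the only local minimizer of the energy. For the usual model nonlinearities there are exactly two solutions when $c$ is close to $0$ or to $c_*$, and we find the blow-up rate and the profile of the second one as $c\to0^+$. The main tool is a convexity property of the planar Dirichlet integral, which appears when $u^2$ is regarded as a function of the enclosed mass.

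\smallskip
\noindent\textbf{Keywords.} Nonlinear Schr\"odinger equation, Exponential critical growth, Normalized solution, Sharp threshold, Uniqueness, Hidden convexity.}

\section{Introduction and main results}
\noindent This paper is about the pairs $(u,\lambda)\in H^1(\R^2)\times\R$ such that
\begin{align}
&-\Delta u+\lambda u=f(u),\qquad u>0\quad\text{in }\R^2,\label{eq}\\
&\int_{\R^2}u^2\ud x=c^2,\label{mass}
\end{align}
where $c>0$ is given. They are the standing waves of mass $c^2$ of a nonlinear Schr\"odinger (NLS) equation. In the plane the $L^2$-critical nonlinearity is the cubic one. In the \emph{mass-mixed case}, $f$ is $L^2$-subcritical at zero and supercritical at infinity, where we take it to have critical growth in the sense of Trudinger and Moser.

\noindent We set $f(s)=0$ for $s\le0$ and $F(s)=\int_0^sf$. Then the solutions are the critical points of
$$I(u)=\frac12\|\nabla u\|_2^2-\int_{\R^2}F(u)\ud x\qquad\text{on}\qquad S_c=\{u\in H^1(\R^2):\|u\|_2=c\}.$$
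A \emph{normalized ground state} is a solution with the least energy $I$ among the solutions in $S_c$. Solutions are always counted up to translations. For $s,\rho>0$ put
$$h(s)=\frac{f(s)}s,\qquad V(s)=sh'(s),\qquad \Phi(\rho)=\frac{F(\sqrt\rho)}{\rho}.$$
Our assumptions are the following.
\begin{itemize}
\item[$\mathbf{(f_1)}$] $f$ is $C^1$ and positive on $(0,\infty)$, and for some $p\in(2,4)$ the quotient $f(s)/s^{p-1}$ lies between two positive constants for small $s$;
\item[$\mathbf{(f_2)}$] $\log f$ is convex for large $s$, $s^{-2}\log f(s)\to\alpha_0>0$ as $s\to\infty$, and $\liminf\limits_{s\to\infty}sf(s)e^{-\alpha_0s^2}>0$;
\item[$\mathbf{(f_3)}$] $V$ is strictly increasing;
\item[$\mathbf{(f_4)}$] $\Phi'$ is strictly convex.
\end{itemize}
Condition $\mathbf{(f_1)}$ and the two limits in $\mathbf{(f_2)}$ are growth assumptions made in \cite{CHTZ}. A power $s^{r-1}$ contributes a positive multiple of $\rho^{r/2-1}$ to $\Phi$. Hence $\mathbf{(f_3)}$ and $\mathbf{(f_4)}$ hold for every positive combination of powers with $r\in(2,4]\cup[6,\infty)$ which includes some $r<4$. In particular, $\mathbf{(f_1)}$--$\mathbf{(f_4)}$ hold for the models
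\begin{equation}\label{models}
\mu s^{p-1}+s(e^{s^2}-1),\qquad \mu s^{p-1}+s(e^{s^2}-1-s^2),\qquad \mu>0,\quad 2<p<4,
\end{equation}
and for the example of \cite[Remark 2.3]{CHTZ}, whose Pohozaev manifold is degenerate.

\subsection{Main results}
For small $c$, Cassani, Huang, Tarsi and Zhong \cite{CHTZ} found two solutions: a local minimizer, which is a ground state, and a mountain pass solution. Three questions remain.
\begin{itemize}
\item[({\bf Q1})] For which masses is the problem solvable, and how far do the two solutions persist?
\item[({\bf Q2})] Is the ground state unique? In \cite{CHTZ} this is obtained for almost every small $c$.
\item[({\bf Q3})] Are there further solutions for small $c$, and what does the second one look like as $c\to0^+$? In \cite{CHTZ} the limits of its energy and of its Dirichlet integral are found.
\end{itemize}
Our main theorem answers ({\bf Q1}) and ({\bf Q2}), with no smallness condition.

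\begin{theorem}\label{thm1}
Assume $\mathbf{(f_1)}$--$\mathbf{(f_4)}$. There exists $c_*>0$, with $c_*^2\le\pi/\min\Phi'$, such that:
\begin{itemize}
\item[(i)] for $c>c_*$, problem \eqref{eq}--\eqref{mass} has no solution;
\item[(ii)] for $c=c_*$, it has exactly one solution $(u_{c_*},\lambda_{c_*})$;
\item[(iii)] for $0<c<c_*$, it has at least two solutions. One of them, $(u_c,\lambda_c)$, is the only normalized ground state and the only local minimizer of $I|_{S_c}$. Every other solution $(v,\lambda)$ satisfies $I(v)>I(u_c)$, $\lambda>\lambda_c$ and $\|v\|_\infty>\|u_c\|_\infty$;
\item[(iv)] the map $c\mapsto(u_c,\lambda_c)$ is continuous on $(0,c_*]$, $\lambda_c$ is strictly increasing, and $-\Delta+\lambda_c-f'(u_c)$ is invertible on radial functions.
\end{itemize}
\end{theorem}

\noindent For ({\bf Q3}) we fix the behaviour at infinity, in a way which includes \eqref{models} with $q=1$:
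\begin{itemize}
\item[$\mathbf{(f_5)}$] $f(s)=s^qe^{s^2}+\tilde f(s)$, where $q\ge1$ and $\tilde f,\tilde f'$ have at most polynomial growth.
\end{itemize}

\begin{theorem}\label{thm2}
Assume $\mathbf{(f_1)}$--$\mathbf{(f_5)}$. There exist $0<c_1\le c_2<c_*$ such that \eqref{eq}--\eqref{mass} has exactly two solutions for every $c\in(0,c_1)\cup(c_2,c_*)$. Let $(\bar u_c,\bar\lambda_c)$ be the second one, centred at the origin. Put $\gamma_c=\bar u_c(0)$ and $\kappa=e^{(3-q)/2-2C_E}$, where $C_E$ is Euler's constant. Then, as $c\to0^+$,
$$c^2\gamma_c^{\,q+3}\to\frac{4\pi}\kappa,\qquad \frac{\bar\lambda_c}{\gamma_c^{\,q+1}}\to\kappa,\qquad \gamma_c\,\bar u_c\big(x/\sqrt{\bar\lambda_c}\big)\to2K_0(|x|)\quad\text{in }L^2(\R^2).$$
Moreover, $\gamma_c\big(\gamma_c-\bar u_c(\varepsilon_cx)\big)\to\log(1+|x|^2)$ locally uniformly, where $\varepsilon_c^2=4/(\gamma_cf(\gamma_c))$.
\end{theorem}

\noindent So, for small mass, the two solutions of \cite{CHTZ} are the only ones. We do not determine the exact number of solutions for $c\in[c_1,c_2]$. Our proof shows that it is two whenever \eqref{eq} has at most one solution for each $\lambda$, see Remark \ref{rem:count}.

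\medskip
\noindent Let us compare these results with earlier work. The mass-mixed problem was studied for two powers by Soave \cite{So1,So2}. In the Sobolev critical case a second solution was found by Jeanjean and Le \cite{JL} and by Wei and Wu \cite{WW}. The planar problem with exponential growth was treated by Chen and Tang \cite{CT} for the second model in \eqref{models}, and in \cite{CHTZ} for general $f$. These results hold below a sufficient bound on the mass. For nonlinearities of power type at zero and at infinity, Jeanjean, Zhang and Zhong \cite{JZZ} obtain two solutions for small mass and none for large mass, with an undecided range in between.

\noindent Uniqueness at fixed mass is usually deduced from uniqueness at fixed frequency. This is the route of Song and Zou \cite{SZ}, who settle the case of two powers which are at most $L^2$-critical. However, uniqueness at fixed frequency can fail \cite{DPG}, and at exponential growth the classical criteria for it do not apply \cite{Maj}. For $-\Delta u+u=\theta ue^{u^2}$, which is not mass-mixed, Cassani, Zhang and Zhu \cite{CZZ} have recently proved uniqueness of the least action solution, with the help of interval arithmetic. Theorem \ref{thm1} uses no uniqueness result at fixed frequency.

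\noindent Our starting point is to write the density $\rho=u^2$ of a radial function in terms of the mass $m$ enclosed by the circle of radius $r$. In dimension two this gives
\begin{equation}\label{lag}
I(u)=\cK(\rho)-\int_0^{c^2}\Phi(\rho)\ud m,\qquad \cK(\rho)=\frac\pi2\iint_{0<n<m<c^2}\frac{\rho'(m)^2}{\rho(n)}\ud n\ud m .
\end{equation}
The constraint has disappeared. The functional $\cK$ is convex, and its third derivative in nonnegative directions is nonpositive. Under $\mathbf{(f_4)}$ the problem therefore resembles those of Gelfand type \cite{CR,ABC}, with the mass as parameter. The convexity of $(x,y)\mapsto x^2/y$ is also behind the classical convexity of the Dirichlet integral in $u^2$ \cite{BBL}. The enclosed mass is the natural variable for radial displacement convexity \cite{McC}, and it was used on the line in \cite{BL}. We have not found the convexity of $\cK$ in the literature.

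\subsection*{Overview}
In Section \ref{sec2} we use \eqref{lag} to compare two ordered solutions of the same mass. In Section \ref{sec3} we select, for each frequency, the solution with the least maximum. These solutions are ordered and have the largest mass at their frequency. We show that this mass first increases and then decreases, which yields the threshold and the uniqueness statements. In Section \ref{sec4} we construct the second solution and prove Theorem \ref{thm2}.

\subsection*{Notation}
\begin{itemize}
\item $g_\lambda(s)=f(s)-\lambda s$ and $G_\lambda(s)=F(s)-\lambda s^2/2$.
\item Radial functions are written $u(r)$, $r=|x|$, and $H^k_r$ is the radial subspace of $H^k(\R^2)$.
\item A \emph{solution} is a radial $H^1$ solution of \eqref{eq}. We call $\lambda$ its \emph{frequency} and $u(0)$ its \emph{height}.
\item $K_0,K_1,I_0$ are the modified Bessel functions, and $C$ denotes positive constants.
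\end{itemize}

\section{Preliminaries}\label{sec2}
Conditions $\mathbf{(f_1)}$--$\mathbf{(f_4)}$ are in force from now on.

\subsection{A few remarks}
\begin{remark}\rm
(i) Since $h(s)=\int_0^sV(\sigma)\sigma^{-1}\ud\sigma$, we have $V(0^+)=0$ and $0<V(s)\le h(es)$. Thus $h$ is an increasing bijection of $(0,\infty)$, and $G_\lambda(s)<0$ whenever $h(s)\le\lambda$. Also $f\in C^1(\R)$ is convex, because $f'=h+V$. Hence $f'(s)\le f(s+1)$, and $I\in C^2(H^1(\R^2))$ by the Trudinger--Moser inequality.

(ii) We have $2s^4\Phi'(s^2)=sf(s)-2F(s)>0$. Since $\Phi'$ is convex and $\Phi(\rho)/\rho\to\infty$ both at $0$ and at $\infty$, the function $\Phi'$ tends to $+\infty$ at both ends. We denote by $\rho_\circ$ its unique minimum point.
\end{remark}

\begin{remark}\rm
A critical point of $I|_{S_c}$ satisfies the Pohozaev identity $\int_{\R^2}G_\lambda(u)\ud x=0$. It follows that $\lambda>0$, and then that $u>0$. By \cite{GNN}, $u$ is radial after a translation. As usual, $u$ and $u'$ decay exponentially and $-u'/u\to\sqrt\lambda$ as $r\to\infty$. Along the radial equation, the function $\cE=\frac12u'^2+G_\lambda(u)$ satisfies
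\begin{equation}\label{energy}
\cE'=-u'^2/r,\qquad (r^2\cE)'=2rG_\lambda(u).
\end{equation}
\end{remark}

We use the shooting method of \cite{BLP}, with two parameters. For $\gamma>0$ and $\lambda\ge0$, let $U=U(\cdot;\gamma,\lambda)$ solve
$$U''+U'/r+g_\lambda(U)=0,\qquad U(0)=\gamma,\quad U'(0)=0.$$
Let $\cN$ be the set of $(\gamma,\lambda)$ for which $U$ has a zero. Let $\cO$ be the set for which there is $r\ge0$ with $U>0$ on $[0,r]$ and $\cE(r)<0$. Let $\cG$ be the set of the remaining parameters.

\begin{lemma}\label{shoot}
\begin{itemize}
\item[(i)] $\cN$ and $\cO$ are open and disjoint, $\{\lambda=0\}\subset\cN$ and $\{h(\gamma)\le\lambda\}\subset\cO$. On $\cO$, the functions $U,1/U,U'$ are bounded, locally uniformly in $(\gamma,\lambda)$.
\item[(ii)] Outside $\cO$ we have $U'<0$ for $r>0$, as long as $U>0$. The set $\cG$ corresponds exactly to the solutions, and $(\gamma,\lambda)\mapsto U$ is continuous from $\cG$ to $H^2_r$.
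\item[(iii)] For $0<\gamma_1<\gamma_2$, the set $\cG\cap\{\gamma_1\le\gamma\le\gamma_2\}$ is compact. It has a connected subset which meets both lines $\gamma=\gamma_1$ and $\gamma=\gamma_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Zeros of $U$ are simple, $\cE$ is nonincreasing, $G_\lambda(0)=0$ and $G_\lambda(+\infty)=+\infty$. Positive superharmonic functions in the plane are constant. These facts give (i).

At a first zero $r>0$ of $U'$ with $U>0$ we have $h(U)\le\lambda$, hence $\cE<0$. So on $\cG$ the function $U$ decreases to a limit $l\ge0$ with $g_\lambda(l)=0$ and $G_\lambda(l)\ge0$, that is, to $0$. Conversely, along a solution $\cE$ decreases to $0$. If parameters converge in $\cG$, the solutions converge locally uniformly. Being decreasing, they are uniformly small for large $r$, so they decay exponentially, uniformly, by comparison. This gives convergence in $H^2$.

By (i), the closed set $\cG$ separates the lower side of $[\gamma_1,\gamma_2]\times[0,h(\gamma_2)]$ from the upper side. A compact subset of a rectangle with this property has a component joining the other two sides, which proves (iii).
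\end{proof}

The next lemma is proved for two powers in \cite[Section 2]{SZ}, by essentially the same argument.

\begin{lemma}\label{logconvex}
For every solution $u$, the function $y=-u'/(ru)$ is nonincreasing.
\end{lemma}
\begin{proof}
The equation reads $ry'+2y-r^2y^2=h(u)-\lambda$. Differentiating it, we get
$$(r^3u^2y')'=r^3u^2y\,\big(2y-V(u)\big).$$
Suppose that $y'>0$ on a maximal interval $(r_1,r_2)$. Since $0<y\to0$ at infinity, $r_2$ is finite. Then $r^3u^2y'$ is positive in $(r_1,r_2)$ and vanishes at both ends. But its derivative has the sign of $2y-V(u)$, which is increasing there. This is impossible.
\end{proof}

\subsection{The energy in the mass variable}
Given a positive, radial, decreasing $u\in S_c$, set
$$a=\pi r^2,\qquad m=\int_{|x|<r}u^2\ud x\in[0,c^2),\qquad \rho(m)=u(r)^2.$$
Then
\begin{equation}\label{change}
a(m)=\int_0^m\frac{\ud n}{\rho(n)},\qquad \nu:=-\rho'(m)=-\frac{u'(r)}{\pi r\,u(r)}.
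\end{equation}
Hence $\|\nabla u\|_2^2=\int(u'/u)^2\ud m=\pi\int a\nu^2\ud m$, which proves \eqref{lag}. Conversely, let $\rho\in C^1[0,c^2)$ have a bounded negative derivative and tend to $0$ at $c^2$. Then $a(m)\to\infty$ as $m\to c^2$, and \eqref{change} defines a positive radial function with $L^2$ norm $c$.

If $u$ is a solution, then $\nu$ is continuous and positive on $[0,c^2)$. From $-u'/u\to\sqrt\lambda$ we get
\begin{equation}\label{tail}
\nu\sim\frac{2\lambda}{\pi|\log(c^2-m)|},\qquad \rho\sim(c^2-m)\,\nu\qquad\text{as }m\to c^2.
\end{equation}

\begin{lemma}\label{EL}
Let $u\in S_c$ be a solution. Let $\eta\in C^1[0,c^2)$ have a bounded derivative and tend to $0$ at $c^2$. Then
\begin{equation}\label{first}
\frac\pi2\iint_{n<m}\Big(\frac{2\rho'(m)\eta'(m)}{\rho(n)}-\frac{\rho'(m)^2\eta(n)}{\rho(n)^2}\Big)\ud n\ud m=\int_0^{c^2}\Phi'(\rho)\eta\ud m .
\end{equation}
Moreover,
\begin{equation}\label{bound}
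c^2\int_0^1\Phi'\big(\rho(c^2\sigma)\big)(1-\sigma)\ud\sigma\le\frac\pi2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{tail}, $a$ and $|\eta|/\rho$ grow at most like powers of $|\log(c^2-m)|$, so all integrals converge absolutely. After an integration by parts, the left side of \eqref{first} becomes
$$\int_0^{c^2}\frac{\eta}{\rho^2}\Big(\pi\rho^2\frac{\mathrm d(a\nu)}{\mathrm dm}-\frac\pi2\int_m^{c^2}\nu^2\Big)\ud m .$$
Since $a\nu=-ru'/u$, the equation and \eqref{energy} give
$$\pi\rho^2\frac{\mathrm d(a\nu)}{\mathrm dm}=\frac12\big(ug_\lambda(u)+u'^2\big),\qquad \frac\pi2\int_m^{c^2}\nu^2=\int_r^\infty\frac{u'(s)^2}{s}\ud s=\cE(r).$$
The difference is $\frac12uf(u)-F(u)=\rho^2\Phi'(\rho)$, and \eqref{first} follows.

For $\eta>0$, the integrand on the left of \eqref{first} is at most $\eta'(m)^2/\eta(n)$. With $\eta=c^2-m$, the left side is therefore at most $\pi c^2/2$. This is \eqref{bound}.
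\end{proof}

The following comparison principle is the core of the paper.

\begin{proposition}\label{two}
Let $u\ne v$ be solutions in $S_c$, with any frequencies, such that $v/u$ is nonincreasing. Then $I(u)<I(v)$, $v$ is not a local minimizer of $I|_{S_c}$, and $v(0)^2>\rho_\circ$.
\end{proposition}
\begin{proof}
{\bf Step 1}: the densities satisfy $\rho_v\ge\rho_u$ on $[0,c^2)$.

The argument is the one used in statistics to pass from the hazard rate order to the dispersive order \cite{BK}. Regard $u$ and $v$ as functions of $a$, and put
$$T_u(a)=\int_a^\infty u^2,\qquad H_u=\frac{u^2}{T_u},\qquad\text{so that}\qquad \frac1{H_u(a)}=\int_0^\infty\frac{u(a+b)^2}{u(a)^2}\ud b .$$
Define $T_v,H_v$ likewise. By Lemma \ref{logconvex}, $\log u$ is convex in $a$, so $H_u$ is nonincreasing. Since $v/u$ is nonincreasing, $H_v\ge H_u$. From $T=c^2\exp(-\int_0^aH)$ we get $T_v\le T_u$, that is, $a_v(m)\le a_u(m)$. Therefore
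$$\frac{\rho_v(m)}{c^2-m}=H_v(a_v(m))\ge H_u(a_v(m))\ge H_u(a_u(m))=\frac{\rho_u(m)}{c^2-m}.$$

{\bf Step 2}: the energy along the segment.

Let $\eta=\rho_v-\rho_u$, so that $\eta\ge0$ and $\eta\not\equiv0$. For $t\in[0,1]$, let $u^t\in S_c$ correspond to $\rho_t=\rho_u+t\eta$, and let $e(t)=I(u^t)$. By \eqref{tail}, the quotients $\rho_v/\rho_u$ and $\rho_v'/\rho_u'$ lie between positive constants. Also, $\rho\Phi'(\rho)$ is bounded on bounded sets. So we may differentiate \eqref{lag} under the integral sign, and $e\in C^1[0,1]$. Lemma \ref{EL}, applied to $u$ and to $v$, gives $e'(0)=e'(1)=0$. Now
$$\frac{\partial^2}{\partial t^2}\,\frac{\rho_t'(m)^2}{\rho_t(n)}=\frac{2\big(\eta'(m)\rho_u(n)-\rho_u'(m)\eta(n)\big)^2}{\rho_t(n)^3}$$
is nonnegative, and it is nonincreasing in $t$ because $\eta\ge0$. Thus $\frac{\mathrm d}{\mathrm dt}\cK(\rho_t)$ is nondecreasing and concave. By $\mathbf{(f_4)}$, $\int\Phi'(\rho_t)\eta\ud m$ is strictly convex in $t$. Hence $e'$ is strictly concave, and so $e'>0$ in $(0,1)$.

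It follows that $I(u^t)<I(v)$ for all $t\in[0,1)$. As $t\to1$, we have $u^t\to v$ pointwise and $\cK(\rho_t)\to\cK(\rho_v)$, so $u^t\to v$ in $H^1$. Thus $v$ is not a local minimizer. Finally, if $v(0)^2\le\rho_\circ$, then $\int\Phi'(\rho_t)\eta\ud m$ is strictly decreasing in $t$. Then $e'$ is strictly increasing, which contradicts $e'(0)=e'(1)$.
\end{proof}

\section{Normalized local minimizer}\label{sec3}
\subsection{The lowest solution at each frequency}
\begin{lemma}\label{sweep}
Let $v$ be a solution of frequency $\lambda_1$, and let $0<\lambda\le\lambda_1$. Then there is a solution $w_\lambda$ of frequency $\lambda$ whose height is the least possible. For $h^{-1}(\lambda)\le\gamma\le w_\lambda(0)$, the quotient $v/U(\cdot;\gamma,\lambda)$ is nonincreasing. In particular $v/w_\lambda$ is nonincreasing. Moreover,
$$h(v(0))-h(w_\lambda(0))\ge\lambda_1-\lambda .$$
\end{lemma}
\begin{proof}
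Let $\bar\gamma\in(h^{-1}(\lambda),\infty]$ be maximal such that $(\gamma,\lambda)\in\cO$ for all $\gamma<\bar\gamma$. Let $\Gamma$ be the set of $\gamma\in[h^{-1}(\lambda),\bar\gamma)$ for which $v/U$ is nonincreasing. It is relatively closed. It contains $h^{-1}(\lambda)$, for which $U$ is constant. We show that it is open. Put
$$W=r(vU'-v'U),\qquad D=h(v)-h(U)-(\lambda_1-\lambda).$$
Then $W'=rvUD$ and $W(0)=W(\infty)=0$. The quotient $v/U$ is nonincreasing if and only if $W\ge0$.

Let $\gamma\in\Gamma$. The set $\{v\ge U\}$ is empty or a bounded interval starting at $0$, and $D<0$ outside it. On this set, by $U'/U\ge v'/v$ and $\mathbf{(f_3)}$,
$$D'=V(v)\frac{v'}v-V(U)\frac{U'}U\le\big(V(v)-V(U)\big)\frac{v'}v\le0 .$$
Since $W(0)=W(\infty)$, it follows that $D(0)>0$ and that $D$ changes sign exactly once. Hence $W>0$ on $(0,\infty)$. By Lemma \ref{shoot}(i), there are $\varepsilon,R>0$ such that for all nearby heights we have $D>0$ on $[0,\varepsilon]$, $W>0$ on $[\varepsilon,R]$ and $D<0$ on $[R,\infty)$. Then $W>0$ on $(0,\infty)$ for these heights too.

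Thus $\Gamma=[h^{-1}(\lambda),\bar\gamma)$, and $D(0)>0$ gives $\bar\gamma\le v(0)$. As $\cO$ and $\cN$ are open, $(\bar\gamma,\lambda)\in\cG$. Take $w_\lambda=U(\cdot;\bar\gamma,\lambda)$ and let $\gamma\uparrow\bar\gamma$.
\end{proof}

By Lemmas \ref{shoot} and \ref{sweep}, the frequencies of the solutions form a nonempty interval $\Lambda$ with left endpoint $0$. On $\Lambda$ we define
$$M(\lambda)=\|w_\lambda\|_2^2,\qquad L_\lambda=-\Delta+\lambda-f'(w_\lambda):H^2_r\to L^2_r .$$

\begin{lemma}\label{maxmass}
If $v\neq w_\lambda$ is a solution of frequency $\lambda$, then $\|v\|_2^2<M(\lambda)$.
\end{lemma}
\begin{proof}
Write $w=w_\lambda$. We know that $v/w$ is nonincreasing and that $\int(h(v)-h(w))vw\ud x=0$. By ODE uniqueness, $v-w$ then has exactly one zero $r_0$, where it passes from positive to negative values. Let $s_0=w(r_0)$.

We first check that $h(s_0)>\lambda$, in the spirit of \cite{PS}. Let $r_w(s)$ and $r_v(s)$ be the inverse functions. From $\frac12((rw')^2)'=-r^2g_\lambda(w)w'$ we get
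$$\tfrac12r_0^2w'(r_0)^2=-\int_0^{s_0}r_w(s)^2g_\lambda(s)\ud s,$$
and similarly for $v$. We have $r_v<r_w$ on $(0,s_0)$. If $h(s_0)\le\lambda$, then $g_\lambda<0$ there, so $|v'(r_0)|<|w'(r_0)|$. This contradicts $v'(r_0)\le w'(r_0)<0$.

The function $H(s)=G_\lambda(s)-\frac12(h(s_0)-\lambda)s^2$ has derivative $s(h(s)-h(s_0))$. Hence $H(v)>H(w)$ for $r\ne r_0$. Integrating and using the Pohozaev identity, we find $(h(s_0)-\lambda)(\|w\|_2^2-\|v\|_2^2)>0$.
\end{proof}

\begin{lemma}\label{local}
The height $w_\lambda(0)$ is strictly increasing in $\lambda$, and $M(0^+)=0$. The function $M$ is left continuous and upper semicontinuous. The operator $L_\lambda$ has exactly one negative eigenvalue. For each $\lambda\in\Lambda$, one of the following holds:
\begin{itemize}
\item[(a)] $L_\lambda$ is invertible, $\lambda$ is interior to $\Lambda$, and $\lambda'\mapsto w_{\lambda'}\in H^2_r$ is $C^1$ near $\lambda$. The pairs $(w_{\lambda'},\lambda')$ are the only solutions near $(w_\lambda,\lambda)$;
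\item[(b)] $\big(M(\lambda')-M(\lambda)\big)/(\lambda-\lambda')\to+\infty$ as $\lambda'\uparrow\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
The monotonicity is contained in Lemma \ref{sweep}. There are solutions of arbitrarily small height, so $w_\lambda(0)\to0$ as $\lambda\to0$. Then $M(0^+)=0$ by \eqref{bound}, because $\Phi'(0^+)=\infty$.

Let $\lambda_n\to\lambda$ in $\Lambda$. By Lemma \ref{shoot}, a subsequence of $w_{\lambda_n}$ converges in $H^2$ to a solution of frequency $\lambda$. So $M$ is upper semicontinuous, by Lemma \ref{maxmass}. If $\limsup w_{\lambda_n}(0)\le w_\lambda(0)$, the limit must be $w_\lambda$. In particular, $\lambda\mapsto w_\lambda$ is left continuous.

Write $w=w_\lambda$, and let $\phi=\partial_\gamma U$ at $\gamma=w(0)$. It solves the linearized equation with $\phi(0)=1$. Apply Lemma \ref{sweep} with $v=w$ and differentiate at $\gamma=w(0)$. We find that $\phi/w$ is nonincreasing, so $\phi$ has at most one zero. By Sturm's oscillation theorem, $L_\lambda$ has at most one negative eigenvalue. It has one, since $\langle L_\lambda w,w\rangle=-\int V(w)w^2\ud x<0$.

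Suppose that $L_\lambda$ is invertible. The implicit function theorem gives a locally unique $C^1$ branch $\tilde w_{\lambda'}$ of solutions through $w$. Since $w_{\lambda'}(0)\le\tilde w_{\lambda'}(0)$, we have $w_{\lambda'}\to w$ as $\lambda'\to\lambda$. Hence $w_{\lambda'}=\tilde w_{\lambda'}$ near $\lambda$, and (a) holds.

Otherwise $\phi$ spans the kernel, and it has exactly one zero $r_0$. Let $s_0=w(r_0)$. From $L_\lambda(rw')=2g_\lambda(w)$ and Green's formula,
$$\int_0^\infty g_\lambda(w)\phi\,r\ud r=0,\qquad 2\int_{r_0}^\infty g_\lambda(w)\phi\,r\ud r=-r_0^2w'(r_0)\phi'(r_0)<0 .$$
The second relation forces $h(s_0)>\lambda$. The first one then gives
$$0<\int\big(h(w)-h(s_0)\big)w\phi\ud x=-(h(s_0)-\lambda)\int w\phi\ud x,$$
so that $\int w\phi\ud x<0$.

Now let $\lambda_n\uparrow\lambda$, $\delta_n=\|w_{\lambda_n}-w\|_{H^2}$ and $\psi_n=(w_{\lambda_n}-w)/\delta_n$. Then
$$L_\lambda\psi_n=\delta_n^{-1}(\lambda-\lambda_n)w_{\lambda_n}+o(1)\quad\text{in }L^2.$$
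Testing with $\phi$ gives $(\lambda-\lambda_n)/\delta_n\to0$. Hence, along a subsequence, $\psi_n\to b\phi$ in $H^2$ with $b\ne0$. Since $\psi_n(0)<0$, we have $b<0$. Thus $(M(\lambda_n)-M(\lambda))/\delta_n\to2b\int w\phi\ud x>0$, and (b) follows.
\end{proof}

The next lemma is the classical slope criterion of \cite{GSS}.

\begin{lemma}\label{slope}
If {\rm(a)} holds at $\lambda$ and $M$ is strictly increasing near $\lambda$, then $w_\lambda$ is a local minimizer of $I|_{S_c}$, where $c^2=M(\lambda)$.
\end{lemma}
\begin{proof}
Let $\chi>0$ be the first eigenfunction of $L_\lambda$. Then $L_\lambda$ is coercive on $H^1_r\cap\chi^\perp$. From $L_\lambda\partial_\lambda w_\lambda=-w_\lambda$ we get $\langle\partial_\lambda w_\lambda,\chi\rangle\ne0$. So for every radial $u\in S_c$ near $w_\lambda$ there is $\lambda'$ near $\lambda$ with $u-w_{\lambda'}\perp\chi$. By Taylor's formula,
$$I(u)+\tfrac12\lambda'c^2\ge d(\lambda'):=I(w_{\lambda'})+\tfrac12\lambda'M(\lambda').$$
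As $d'=M/2$, the function $d$ is convex near $\lambda$. Hence $I(u)\ge d(\lambda')-\lambda'd'(\lambda)\ge I(w_\lambda)$.

If $u_n\to w_\lambda$ in $S_c$, the symmetric decreasing rearrangements $u_n^*$ of $|u_n|$ converge to $w_\lambda$ in $L^2$, and $\|\nabla u_n^*\|_2\le\|\nabla u_n\|_2$. So they converge in $H^1$, and $I(u_n)\ge I(u_n^*)\ge I(w_\lambda)$ for large $n$.
\end{proof}

\subsection{Solutions of large height}
This is where the precise growth in $\mathbf{(f_2)}$ is needed.

\begin{lemma}\label{apriori}
For every $c_0>0$ there are arbitrarily large $\gamma$ such that all solutions of height $\gamma$ satisfy $\|u\|_2<c_0$.
\end{lemma}
\begin{proof}
Let $u$ be a solution of height $\gamma$ with $c=\|u\|_2\ge c_0$. The constants below depend only on $f$ and $c_0$. Since $\Phi'$ is positive and tends to $\infty$ at both ends, \eqref{bound} gives
$$c\le C,\qquad \rho(c^2/4)\le C,\qquad \rho(c^2/2)\ge\delta^2$$
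for some $\delta>0$. By \eqref{change}, the radii $r_1<r_2$ corresponding to $m=c^2/4$ and $m=c^2/2$ satisfy $r_2\le C$ and $r_2-r_1\ge1/C$. On $[r_1,r_2]$ we have $\delta\le u\le C$, $u'<0$ and $(ru')'\ge r(\lambda\delta-C)$. Integrating twice, we obtain $\lambda\le C$. So we can fix $R>0$, independent of $u$, with $u\ge\delta$ on $[0,R]$ and $\lambda cR\le\delta$.

Put $\theta=\log f$ and $k=\theta'(\gamma)$. By $\mathbf{(f_2)}$, $k\to\infty$ as $\gamma\to\infty$, and $k=\max_{[\delta,\gamma]}\theta'$ for large $\gamma$. Let $Q(r)=\int_0^rf(u)s\ud s$, so that $0\le-ru'\le Q$. On $[0,R]$,
$$(rQ')'=Q'\big(2+ru'\theta'(u)\big)\ge Q'(2-kQ).$$
Hence $rQ'\ge2Q-kQ^2/2$, that is, $(r^2/Q)'\le kr/2$. This gives $r^2/Q\le2/f(\gamma)+kr^2/4$. Moreover $-ru'=Q-\lambda\int_0^rus\ud s\ge Q-\lambda cr/2$, by the Cauchy--Schwarz inequality. Therefore
$$\delta\le u(R)\le\gamma-\frac2k\log\Big(1+\frac{kf(\gamma)R^2}8\Big)+\frac\delta2 .$$
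For large $\gamma$ we deduce $2\theta(\gamma)/\theta'(\gamma)\le\gamma-\delta/2$.

Suppose that such a solution exists for every large $\gamma$. Then $\theta(\gamma)/(\gamma-\delta/2)^2$ is eventually nondecreasing, with limit $\alpha_0$. Thus $f(\gamma)\le e^{\alpha_0(\gamma-\delta/2)^2}$ for large $\gamma$, which contradicts the last condition in $\mathbf{(f_2)}$.
\end{proof}

\subsection{The threshold and the uniqueness of the ground state}
\begin{proposition}\label{shape}
There is $\lambda_*$ in the interior of $\Lambda$ such that $M$ is strictly increasing on $(0,\lambda_*]$ and strictly decreasing on $\Lambda\cap[\lambda_*,\infty)$. Alternative {\rm(a)} holds at every point of $(0,\lambda_*]$.
\end{proposition}
\begin{proof}
{\bf Step 1}: there are no $\lambda_0<\lambda_1<\lambda_2$ in $\Lambda$ with $M(\lambda_1)<y:=\min\{M(\lambda_0),M(\lambda_2)\}$.

Suppose there are. By upper semicontinuity there is a first $\lambda_3\in(\lambda_1,\lambda_2]$ with $M(\lambda_3)\ge y$. By left continuity, $M(\lambda_3)=y$. For small $\varepsilon>0$, the maximum of $M(\lambda)-\varepsilon\lambda$ over $[\lambda_1,\lambda_3]$ is attained at some $\lambda_4>\lambda_1$. Alternative (b) cannot hold at $\lambda_4$. So (a) holds and $M'(\lambda_4)\ge\varepsilon$. By Lemma \ref{slope}, $w_{\lambda_4}$ is a local minimizer.

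On the other hand, $M(0^+)=0<M(\lambda_4)\le M(\lambda_0)$. As before, there is $\lambda_5\le\lambda_0$ with $M(\lambda_5)=M(\lambda_4)$. By Lemma \ref{sweep}, $w_{\lambda_4}/w_{\lambda_5}$ is nonincreasing. So $w_{\lambda_4}$ is not a local minimizer, by Proposition \ref{two}. This is a contradiction.

{\bf Step 2}: $M$ is not constant on any interval.

Otherwise (a) holds inside that interval, and $\frac{\mathrm d}{\mathrm d\lambda}I(w_\lambda)=-\lambda M'(\lambda)/2=0$ there. This contradicts Lemma \ref{sweep} and Proposition \ref{two}.

{\bf Step 3}: conclusion.

Suppose that $M$ is nondecreasing on all of $\Lambda$. Then (a) holds everywhere, so $\Lambda$ is open and $w_\lambda(0)$ is continuous. The heights $w_\lambda(0)$ are unbounded, for otherwise $\sup\Lambda$ would belong to $\Lambda$ by Lemma \ref{shoot}(iii). So they take every large value, while the masses stay away from zero. This contradicts Lemma \ref{apriori}.

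Hence $M(\lambda')>M(\lambda'')$ for some $\lambda'<\lambda''$. Let $\lambda_*<\lambda''$ be a maximum point of $M$ on $(0,\lambda'']$. By Step 1, it is a global maximum point, and $M$ is nondecreasing before it and nonincreasing after it. Step 2 makes the monotonicity strict. Finally, (b) is impossible on $(0,\lambda_*]$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}, except for the existence of a second solution.}
Set $c_*^2=M(\lambda_*)$. The bound $c_*^2\le\pi/\min\Phi'$ follows from \eqref{bound}. For $c\le c_*$, let $\lambda_c$ be the unique point of $(0,\lambda_*]$ with $M(\lambda_c)=c^2$, and let $u_c=w_{\lambda_c}$. Proposition \ref{shape} gives (iv). By Lemma \ref{slope}, $u_c$ is a local minimizer when $c<c_*$.

Let $(v,\lambda)$ be any solution, and let $c=\|v\|_2$. By Lemma \ref{maxmass},
$$c^2\le M(\lambda)\le c_*^2,$$
and the first inequality is strict unless $v=w_\lambda$. This proves (i) and (ii). It also shows that $\lambda>\lambda_c$ unless $v=u_c$. If $v\ne u_c$, Lemma \ref{sweep} shows that $v(0)>u_c(0)$ and that $v/u_c$ is nonincreasing. By Proposition \ref{two}, $I(v)>I(u_c)$ and $v$ is not a local minimizer. The same proposition gives
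\begin{equation}\label{high}
v(0)^2>\rho_\circ\qquad\text{for every solution }v\notin\{u_c:0<c\le c_*\}.
\end{equation}
\hfill$\Box$

\section{Normalized solutions of higher energy}\label{sec4}
\subsection{A second solution for every $c<c_*$}\

\smallskip
\noindent{\bf End of the proof of Theorem \ref{thm1}.}
Let $\mathcal B=\{(w_\lambda(0),\lambda):0<\lambda\le\lambda_*\}$. This set is closed in $\cG$. By (a), it becomes open in $\cG$ once its endpoint $\lambda=\lambda_*$ is removed. Hence the function
$$\widetilde M=c_*^2\quad\text{on }\mathcal B,\qquad \widetilde M=\|U\|_2^2\quad\text{on }\cG\setminus\mathcal B$$
is continuous on $\cG$. Fix $c<c_*$ and let $\gamma_1=\sqrt{\rho_\circ}$. By \eqref{high}, $\widetilde M=c_*^2$ on $\cG\cap\{\gamma=\gamma_1\}$. By Lemma \ref{apriori}, there is $\gamma_2>\max\{\gamma_1,w_{\lambda_*}(0)\}$ such that $\widetilde M<c^2$ on $\cG\cap\{\gamma=\gamma_2\}$. So $\widetilde M$ takes the value $c^2$ on the connected set given by Lemma \ref{shoot}(iii). The point where it does so lies outside $\mathcal B$, and it gives a solution in $S_c$ different from $u_c$.
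\hfill$\Box$

\begin{remark}\label{rem:count}\rm
By Proposition \ref{shape}, at most two of the functions $w_\lambda$ have a given mass. So if \eqref{eq} has at most one solution for each $\lambda$, there are exactly two normalized solutions for every $c<c_*$.
\end{remark}

\subsection{Asymptotic behaviour of solutions of large height}
Expansions of the Liouville bubble go back to \cite{AP}; see also \cite{MM} and \cite{Maj}. Here we also have to follow the solution, and its derivative with respect to the height, all the way to infinity.

\begin{proposition}\label{blow}
Assume also $\mathbf{(f_5)}$. Along any sequence of solutions $(u,\lambda)$ with heights $\gamma\to\infty$,
$$\lambda\sim\kappa\gamma^{q+1},\qquad \gamma\,u(\cdot/\sqrt\lambda)\to2K_0\ \text{ in }L^2(\R^2),\qquad \gamma(\gamma-u(\varepsilon x))\to\log(1+|x|^2),$$
the last limit being locally uniform, with $\varepsilon^2=4/(\gamma f(\gamma))$. Moreover, if $\gamma$ is large, then $(\gamma',\lambda)\in\cN$ for $\gamma'$ slightly larger than $\gamma$, and $(\gamma',\lambda)\in\cO$ for $\gamma'$ slightly smaller.
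\end{proposition}
\begin{proof}
Write $g=g_\lambda$, $G=G_\lambda$, $t=\log r$, $P=-u_t$ and $\phi=\partial_\gamma U$. Since $-\Delta u+\lambda u\ge0$, the maximum principle gives
\begin{equation}\label{bessel}
\frac{u(r)}{u(r')}\ge\frac{K_0(\sqrt\lambda r)}{K_0(\sqrt\lambda r')}\quad(r\ge r'>0),\qquad\text{hence}\qquad \frac uP\ge\beta(\sqrt\lambda r).
\end{equation}
Here $\beta(x)=K_0(x)/(xK_1(x))=\log(2/x)-C_E+o(1)$ as $x\to0$.

\medskip
{\bf Step 1}: $\lambda\le e^{\gamma^2-11\gamma}$.

Let $s_\lambda<\gamma$ be the positive zero of $G$, so that $\lambda=2\Phi(s_\lambda^2)$. It is enough to show that $s_\lambda<\gamma-6$. Suppose not, and let $u(R)=s_\lambda$. By \eqref{energy},
$$\tfrac14P(R)^2=\int_0^RG(u)r\ud r=\int_R^\infty|G(u)|r\ud r .$$
For $s\ge s_\lambda$ we have $G\le(F/f)g\le Cg/\gamma$. Since $\int_0^Rg(u)r\ud r=P(R)$, the first equality gives $P(R)\le C/\gamma$.

Now let $u(R')=s_\lambda-1$. From $u\ge\gamma-f(\gamma)r^2/4$ and $\lambda\ge e^{\gamma^2-13\gamma}$ we get $x:=\sqrt\lambda R'\ge e^{-7\gamma}$. For $r\ge R'$ we have $|G(u)|\ge\lambda u^2/4$. So the second equality and \eqref{bessel} give
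$$P(R)^2\ge\frac{(s_\lambda-1)^2}{K_0(x)^2}\int_x^\infty K_0(y)^2y\ud y\ge\frac1C,$$
a contradiction.

\medskip
{\bf Step 2}: the bubble.

Define $t_1$ by $u=\gamma-1$, and let $t\le t_1$. By Step 1, $g(u)=u^qe^{u^2}(1+O(e^{-\gamma}))$ and $g'(u)/g(u)=k(u)+O(e^{-\gamma})$, where $k(s)=2s+q/s$. The function $X=r^2g(u)>0$ satisfies
\begin{equation}\label{PX}
P_t=X,\qquad X_t=X\big(2-Pg'(u)/g(u)\big).
\end{equation}
Put $e^{2t_0}=4/(\gamma g(\gamma))$, $\tau=t-t_0$, $\xi=\gamma(\gamma-u)$ and $z=e^{2\tau}/(1+e^{2\tau})$. In the radial variable $e^\tau$, the equations for $\xi$ and $\phi$ converge to $\Delta\xi=4e^{-2\xi}$ and $\Delta\phi+8e^{-2\xi}\phi=0$. Hence, uniformly for $\tau$ bounded above,
$$\xi\to-\log(1-z),\qquad \gamma P\to2z,\qquad \gamma X\to2z_\tau,\qquad \phi\to1-2z .$$
This proves the bubble limit in the statement. As $P$ increases, we have $\gamma P\ge1.7$ and $Pg'/g\ge3$ for $\tau\ge1$. So \eqref{PX} gives $\gamma X\le Ce^{-|\tau|}$ for all $t\le t_1$. Consequently $\gamma P\le C$ and $\gamma/C\le t_1-t_0\le C\gamma$. Also $\xi+|\phi|\le C(1+|\tau|)$, where for $\phi$ we use Gronwall's lemma. These bounds justify dominated convergence below. They also show that $X(t_1)$ is exponentially small in $\gamma$, and that $P_1:=P(t_1)\sim2/\gamma$.

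Integrate the second equation in \eqref{PX} up to $t_1$. We use $k(u)=k(\gamma)-(2+o(1))\xi/\gamma$ and $-\int_0^1z\log(1-z)\ud z=3/4$. The result is $\frac12k(\gamma)P_1^2-2P_1=(6+o(1))\gamma^{-3}$, that is,
\begin{equation}\label{P1}
P_1=\frac2\gamma+\frac{3-q+o(1)}{\gamma^3}.
\end{equation}
The tangent line to $t\mapsto u$ at $t_1$ is $\bar u=P_1(T-t)$, where $T=t_1+(\gamma-1)/P_1$. The quantity $t-t_0+(u-\gamma)/P$ equals $\tau-\xi/\xi_\tau$. Its derivative $\xi\xi_{\tau\tau}/\xi_\tau^2$ is $O(\tau e^{-\tau})$ for $\tau\ge1$. For the limit profile, this quantity tends to $0$ as $\tau\to\infty$. Hence $T=t_0+\gamma/P_1+o(1)$, and \eqref{P1} gives
\begin{equation}\label{T}
e^{2T}\sim4e^{-(3-q)/2}\gamma^{-q-1}.
\end{equation}

\medskip
{\bf Step 3}: the Wronskian $W=\phi u_t-u\phi_t$ satisfies
\begin{equation}\label{W1}
W(t_1)\sim2(q+1)\gamma^{-3},\qquad\text{and}\qquad \phi(t_1)\to-1 .
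\end{equation}
Let $\ell$ be the affine function for which $B=k\ell-\ell'-2$ has a double zero at $\gamma$. Thus $\ell(\gamma)=2/(k+k'/k)$ and $\ell'=-\ell(\gamma)k'/k$, with $k,k'$ evaluated at $\gamma$. Expanding,
$$\ell(\gamma)\sim\frac1\gamma,\qquad \ell'\sim-\frac1{\gamma^2},\qquad \ell(0)=\frac2\gamma-\frac{2q+1+o(1)}{\gamma^3},\qquad B(u)=-(2+o(1))\frac{\xi^2}{\gamma^4},$$
the last formula being uniform for $t\le t_1$. By \eqref{PX}, the function $Z=\ell(u)-P$ solves
$$Z_{tt}+r^2g'(u)Z=X\big(B(u)+O(e^{-\gamma})\big).$$
Therefore
\begin{equation}\label{Z}
\phi Z_t-Z\phi_t=\int_{-\infty}^tX\phi\,\big(B(u)+O(e^{-\gamma})\big)\ud t=O(\gamma^{-5}).
\end{equation}
For $\tau\ge1$ we have $Z\le-1/(2\gamma)$, so $(\phi/Z)_t=O(\gamma^{-3})$. At $\tau=1$ we have $\phi/Z\sim\gamma$. Hence $\phi(t_1)\sim\gamma Z(t_1)\to-1$.

Since $\int_0^1(1-2z)\log^2(1-z)\ud z=-3/2$, the integral in \eqref{Z} equals $(6+o(1))\gamma^{-5}$ at $t=t_1$. The left side of \eqref{Z} is $\ell'W+(P-\ell(0))\phi_t-X\phi$. At $t_1$, by \eqref{P1},
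$$P_1-\ell(0)\sim\frac{q+4}{\gamma^3},\qquad \phi_t=-\frac{W+P\phi}u=-\frac W{\gamma-1}+\frac{2+o(1)}{\gamma^2}.$$
So $-(1+o(1))\gamma^{-2}W(t_1)+2(q+4)\gamma^{-5}=(6+o(1))\gamma^{-5}$, which proves \eqref{W1}.

\medskip
{\bf Step 4}: the outer region.

By Step 1 and $e^{2t_1}=X(t_1)/g(\gamma-1)$, we have $\lambda e^{2t_1}\le e^{-8\gamma}$. So \eqref{bessel} at $t_1$ gives $\lambda\ge e^{-2T}/C$, and in particular $\lambda\ge\gamma^2/C$. Define $t_2=\log r_2$ by $\lambda r_2^2=\gamma^{-3}$. Then $t_1<t_2<T$ and $r_2^2\le C\gamma^{-5}$.

On $[t_1,t_2]$ we have $u_{tt}\le\lambda\gamma r^2$, whence $u\le\bar u+\gamma^{-2}$ and $P\ge P_1-\gamma^{-2}$. Also $r^2=e^{2T-2\bar u/P_1}\le Ce^{2T-\gamma\bar u}$. With \eqref{T}, this gives
$$r^2f'(u)\le Ce^{-\bar u(\gamma-\bar u)}\le Ce^{-\gamma}\ \text{ where }\bar u\ge1,\qquad f'(u)\le C\ \text{ where }\bar u\le1 .$$
Since $t_2-t_1=O(\gamma^2)$, it follows that
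\begin{equation}\label{neck}
\int_{t_1}^{t_2}r^2f'(u)(u+u^2)\ud t=O(\gamma^{-5}),\qquad f'(u(r_2))=O(\lambda\gamma^{-2}).
\end{equation}
Recall that $h,V\le f'$. The first estimate gives $P=P_1+O(\gamma^{-2})$ and $u=\bar u+O(\gamma^{-2})$ on $[t_1,t_2]$. The second one gives $\lambda-h(u)\ge\tilde\lambda$ for $r\ge r_2$, with $\tilde\lambda=\lambda(1-C\gamma^{-2})$. So for $r\ge r'\ge r_2$ the inequalities \eqref{bessel} hold in the opposite direction with $\tilde\lambda$ in place of $\lambda$.

At $t_2$ we obtain $u/P=\beta(\gamma^{-3/2})+o(1)=O(\log\gamma)$, and hence
$$T-t_2=\log\frac2{\sqrt\lambda r_2}-C_E+o(1).$$
By \eqref{T}, this says $\lambda\sim\kappa\gamma^{q+1}$. We also obtain $u(r_2)\sim2\gamma^{-1}K_0(\sqrt\lambda r_2)$, so that
\begin{equation}\label{outer}
(2-o(1))K_0(\sqrt\lambda r)\le\gamma u(r)\le(2+o(1))K_0(\sqrt{\tilde\lambda}\,r)\qquad(r\ge r_2).
\end{equation}
The bounds $u\le\gamma$ for $t\le t_1$ and $u\le\bar u+\gamma^{-2}$ on $[t_1,t_2]$ give $\gamma^2\lambda\int_{|x|<r_2}u^2\ud x\to0$. The convergence in $L^2$ follows.

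\medskip
{\bf Step 5}: $W$ stays positive up to infinity.

Let $\omega=\phi/u$. Then $W_t=r^2V(u)u^2\omega$ and $\omega_t=-W/u^2$. Put $J(t)=\int_{t_1}^tu^{-2}\ud t$. For $t\ge t_1$,
\begin{equation}\label{gron}
|W(t)-W(t_1)|\le N_0|\omega(t_1)|+N_1\sup_{[t_1,t]}|W|,\qquad N_j=\int_{t_1}^\infty r^2V(u)u^2J^j\ud t .
\end{equation}
For $r\ge r_2$ we have $V(u)\le Cu^{p-2}$. So \eqref{neck} and \eqref{outer} give $N_0\le C\gamma^{-5}+C\gamma^{-p}/\lambda=O(\gamma^{-4})$.

Next, $J(t_2)\le C\gamma/u(r_2)\le C\gamma^2$. For $t\ge t_2$ and $y=\sqrt{\tilde\lambda}\,r$, the reversed form of \eqref{bessel} yields
$$u^2\big(J(t)-J(t_2)\big)\le K_0(y)^2\int_0^y\frac{\ud s}{sK_0(s)^2}=K_0(y)I_0(y).$$
Hence $N_1\le C\gamma^2N_0+C/\lambda=O(\gamma^{-2})$. By \eqref{W1}, $\omega(t_1)\sim-1/\gamma$, and \eqref{gron} gives $W\ge\gamma^{-3}$ on $[t_1,\infty)$ for large $\gamma$. In particular $\phi<0$ there.

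Fix such a solution. If $\phi'\ge0$ for all large $r$, then $\phi$ and $r\phi'$ are bounded, because $(r\phi')'=r(\lambda-f'(u))\phi<0$ for large $r$. This would give $W\to0$. So there is $R$ with $\phi(R)<0$, $\phi'(R)<0$ and $f'<\lambda$ on $[0,2u(R)]$.

For $\gamma'$ near $\gamma$, let $U=U(\cdot;\gamma',\lambda)$ and $d=U-u$. Then $d(R)$ and $d'(R)$ have the sign of $\gamma-\gamma'$. For $r\ge R$, and as long as $0<U\le2u(R)$, the function $(rd')'$ has the sign of $d$, so $|d|$ increases. If $\gamma'>\gamma$, this forces $U$ to vanish. If $\gamma'<\gamma$, it prevents $U$ from decreasing to zero, so $(\gamma',\lambda)\in\cO$ by Lemma \ref{shoot}(ii).
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
We first note that $w_\lambda$ is the only solution of frequency $\lambda$ when $\lambda$ is large. Indeed, $h(u(0))>\lambda$, so all these solutions have large height. By Proposition \ref{blow}, their heights are isolated. The interval between two consecutive heights would meet both of the disjoint open sets $\cN$ and $\cO$ and be covered by them. This is impossible.

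Let $(v_n,\lambda_n)$ be solutions with $c_n=\|v_n\|_2$ and $v_n\ne u_{c_n}$. Suppose first that $c_n\to0$. By \eqref{high} and Lemma \ref{shoot}, $v_n(0)\to\infty$. So $\lambda_n\to\infty$ by Proposition \ref{blow}, and $v_n=w_{\lambda_n}$ for large $n$.

Suppose next that $c_n\to c_*$. Proposition \ref{blow} shows that solutions of large height have small mass, so the heights $v_n(0)$ are bounded. By \eqref{high}, Lemma \ref{shoot} and Theorem \ref{thm1}(ii), $(v_n,\lambda_n)\to(w_{\lambda_*},\lambda_*)$. Alternative (a) at $\lambda_*$ again gives $v_n=w_{\lambda_n}$ for large $n$.

Thus, for $c$ close to $0$ or to $c_*$, every solution in $S_c$ is one of the functions $w_\lambda$. There are at most two of these by Proposition \ref{shape}, and at least two by Theorem \ref{thm1}. The asymptotic formulas follow from Proposition \ref{blow}, since $\int_{\R^2}K_0(|x|)^2\ud x=\pi$ gives $c^2\sim4\pi/(\gamma_c^2\bar\lambda_c)$.
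\hfill$\Box$

\end{document}
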